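# A strict model for the real Hodge structure on the homotopy type of a proper variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pridham proved that the relative Malcev homotopy type of a compact Kähler manifold, or of a simplicial proper complex variety, carries a canonical real Hodge structure. We give a simpler proof. It rests on one explicit algebra of Laurent-polynomial families of differential forms, parametrised by $\mathbb C^*$. The group $\mathbb C^*$ acts on it by translating the parameter, and evaluation at $1$ is a quasi-isomorphism to the de Rham algebra. The construction uses no formality theorem, with or without parameters.

## 1. Introduction

### The theorem

Let $S$ be the Deligne torus, so that $S(\mathbb R)=\mathbb C^*$ and $S(\mathbb C)\cong(\mathbb C^*)^2$. Its coordinate ring $\Lambda$ consists of the real-valued Laurent polynomials in $s,\bar s$. Let $B\supset\Lambda$ be the ring of holomorphic functions on $S(\mathbb C)$ that are real on $S(\mathbb R)$.

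Let $X_\bullet$ be a simplicial compact Kähler manifold or a simplicial proper complex variety. A single manifold or variety counts as a constant simplicial object. Manifolds may be disconnected and varieties reducible. Put $K=\operatorname{diag}\operatorname{Sing}X_\bullet$. Treating components separately, we assume that $K$ is connected.

Let $\mathcal C$ be the Tannakian category of semisimple real local systems on $K$ that remain semisimple on the normalisation of $X_0$. Let $R$ be its Tannaka groupoid, whose objects are the points of $X_0$. In [P2] it is denoted $\varpi_f(X)^{\mathrm{red,norm}}$.

Let $G(K)$ be the Dwyer–Kan path groupoid. The *relative Malcev homotopy type* $\mathcal G$ is the universal simplicial pro-unipotent extension of $R$ with a homomorphism $\iota:G(K)\to\mathcal G(\mathbb R)$ lifting the monodromy. For a Kähler manifold or a normal variety, $\mathcal G$ is the full real pro-algebraic (or schematic) homotopy type.

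A *$B$-valued outer homomorphism* is a homomorphism $G(K)\to\mathcal G(B)$, taken up to homotopy over $R(B)$. An element of $\operatorname{Out}(\mathcal G)$ is an automorphism of $R$ together with a self-equivalence of $\mathcal G$ covering it, up to homotopy over $R$. The kernel $\operatorname{ROut}(\mathcal G)$ of $\operatorname{Out}(\mathcal G)\to\operatorname{Aut}(R)$ is pro-algebraic, because the groups $H^n(K,V)$ are finite-dimensional [P1, §5].

**Definition** [P2, §2.2]. A *real Hodge structure* on $\mathcal G$ is a $B$-valued outer homomorphism $h$ such that:

1. there is a homomorphism $\Theta:\mathbb C^*\to\operatorname{Out}(\mathcal G)$ with $h(s)=\Theta_s\circ\iota$ for all $s\in\mathbb C^*$;
2. $\mathbb R^*$ acts trivially on $R$;
3. the map $\Theta:\mathbb R^*\to\operatorname{ROut}(\mathcal G)$ is algebraic. This is the *weight decomposition*.

**Theorem.**

(a) *$\mathcal G$ has a canonical real Hodge structure $h$. On $\mathcal C$ it induces Simpson's circle action, in which $s$ multiplies Higgs fields by $s/\bar s$. Here and in (b) and (d), $\mathcal C$ may be replaced by any Tannakian subcategory stable under this action.*

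(b) *The structure $h$ is compatible with every morphism $f:X_\bullet\to X'_\bullet$ such that $f^*\mathcal C'\subset\mathcal C$.*

(c) *For a compact Kähler manifold or a smooth proper variety $X$, the homotopy type $\mathcal G$ with its $\mathbb C^*$-action is recovered from the cohomology ring $V\mapsto H^*(X,V)$ with its $\mathbb C^*$-action. The group $H^n$ has weight $n$.*

(d) *Let $n\ge2$. Suppose that $\pi_n(K,x)\otimes\mathbb R$ is finite-dimensional and maps isomorphically to $\pi_{n-1}\mathcal G(x,x)$. Then it carries an algebraic $S$-action, canonical up to conjugation by the unipotent radical of $\pi_0\mathcal G(x,x)$.*

By [P1, §3.2.1], the hypothesis of (d) holds if $\pi_1$ is good relative to $R$ and each $\pi_m\otimes\mathbb R$, $m\ge2$, is a finite iterated extension of objects of $\mathcal C$.

### Previous proofs

Simpson [S] constructed the action on $R$ for compact Kähler manifolds. Katzarkov, Pantev and Toën [KPT] constructed a different $\mathbb C^*$-action, on complex schematic homotopy types of smooth projective varieties. The theorem above is due to Pridham [P2]. I know two treatments of it.

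The proof in [P2] defines the action on harmonic forms and checks it against cup products. It transfers the action to the homotopy type by formality. To obtain holomorphy, it extends Green's operator and the Hodge decomposition to forms with holomorphic parameters, and proves a second formality theorem for those forms.

The memoir [P3, §§1, 6, 7, 10] obtains formality in families more simply, from the $\mathrm{GL}_2$-invariance of the principle of two types. It constructs mixed twistor structures as families of homotopy types over a stack, splits them over $\mathrm{SL}_2$, and incorporates the circle action. It also proves results on mixed structures and open varieties that are not considered here.

### What is new

The new ingredient is the algebra $Q$ of §3, together with the proof it gives. Its elements are polynomial families $s\mapsto\alpha(s)$ of forms, and $r\in\mathbb C^*$ acts by
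$$(\tau_r\alpha)(s)=\alpha(sr).$$
The group law, the weight grading, functoriality and the polynomial dependence of $(\tau_r\alpha)(1)=\alpha(r)$ on $r$ are all immediate, and all hold strictly.

The only thing to compute is the cohomology of the single real complex $Q$. This short computation replaces both formality theorems and the transfer of the action through them. No Laplacians, twistor structures or families of homotopy types appear. Formality is a by-product, needed only for (c).

The use of $D^c$-closed forms comes from [DGMS]. The rescaling identity (1) is essentially in [P2, §3.2]. Rescaling to constant coefficients and the Bott–Chern description of cohomology are used in [P3, §1]. Section 4 is the classical sheaf-theoretic proof of de Rham's theorem. No result of [P2] or [P3] is assumed.

## 2. Quoted results

We use the following background, on which the earlier proofs also rest.

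### Harmonic bundles

Let $V=(E,D)$ be a real flat bundle on a compact Kähler manifold. A *harmonic decomposition* is an expression $D=\nabla+\theta+\bar\theta$ in which:

- $\nabla=\partial+\bar\partial$ is a connection preserving a Euclidean metric;
- $\theta$ is a $(1,0)$-form with values in the complexified symmetric endomorphisms;
- $(\bar\partial+\theta)^2=0$.

Put
$$D'=\partial+\bar\theta,\qquad D''=\bar\partial+\theta,\qquad D^c=i(D'-D'').$$
The conjugate operators $D',D''$ square to zero and anticommute. The operator $D^c$ is real, and $DD^c=-2iD'D''$.

**(H1)** [C; S, §1] *A harmonic decomposition exists if and only if $V$ is semisimple. Flat maps between such bundles commute with $\nabla$ and $\theta$.*

In particular the decomposition is unique. Tensor products and holomorphic pullbacks of harmonic decompositions are harmonic, so both operations preserve semisimplicity and respect the decomposition.

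**(H2)** [S, Lemma 2.1] *On smooth $E_{\mathbb C}$-valued forms,*
$$\ker D'\cap\ker D''\cap(\operatorname{im}D'+\operatorname{im}D'')=\operatorname{im}D'D''.$$

### Hypercoverings

**(D)** [D, §§6.2, 6.4, 8.3; Bl, §3] *Every simplicial proper variety $X_\bullet$ admits an augmentation from a bisimplicial smooth projective variety $Y_{\bullet\bullet}$ such that each $Y_{m\bullet}\to X_m$ is a proper hypercovering. A proper hypercovering of a complex variety induces a weak equivalence on realisations.*

### Cochains and homotopy types

This material is purely topological. By an *algebra* we mean a linear functor $F$ from $\mathcal C$ to cosimplicial real vector spaces, with a unit and natural associative, commutative products $F(V)\otimes F(W)\to F(V\otimes W)$. Since $\mathcal C$ is semisimple, this is the same as an $R$-equivariant cosimplicial commutative algebra $A$, via $F(V)=(A\otimes V)^R$.

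Call $F$ *connected* if $H^0F(V)=\operatorname{Hom}(\mathbb R,V)$. An example is $C(V)=C^\bullet(K,V)$. The homotopy category of algebras is obtained by inverting quasi-isomorphisms.

Let $\mathfrak v$ be a simplicial pro-nilpotent Lie algebra with an $R$-action, and extend $F$ to pro-objects by limits. Let $\pi(F,\mathfrak v)$ be the set of twisting functions (Maurer–Cartan elements) $\omega_n\in\exp F^{n+1}(\mathfrak v_n)$, modulo gauge transformations $g_n\in\exp F^n(\mathfrak v_n)$ [P1, §3]. It is functorial in both arguments.

Fix a Levi decomposition $\mathcal G=R\ltimes\exp\mathfrak u$. A homomorphism $\sigma$ from the fundamental groupoid of $K$ to $R(B)$ turns each $V\in\mathcal C$ into a local system $V_\sigma$ of $B$-modules. Twisting functions on $K$ are homomorphisms out of $G(K)$, and gauge equivalence is homotopy over $R$. Thus
$$\pi\big(C^\bullet(K,(-)_\sigma),\mathfrak u\big)=\{\text{outer homomorphisms lifting }\sigma\}.$$
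The same holds with $\mathbb R$ in place of $B$. In particular $\iota\in\pi(C,\mathfrak u)$.

**(M)** [P1, §3] *For a reductive pro-algebraic groupoid $R$, the assignment $R\ltimes\exp\mathfrak v\mapsto O(\bar W\exp\mathfrak v)$ is an anti-equivalence from the homotopy category of simplicial pro-unipotent extensions of $R$ to that of connected algebras. For connected $F$, the set $\pi(F,\mathfrak v)$ is the set of morphisms $O(\bar W\exp\mathfrak v)\to F$ in the homotopy category. The element $\iota\in\pi(C,\mathfrak u)$ is an isomorphism.*

Here $O(\bar W-)$ is the ring of functions on the classifying space. We write $\mathrm{DK}$ for the Dold–Kan functor from cochain complexes to cosimplicial vector spaces. It preserves cohomology and carries graded-commutative products to commutative ones.

## 3. The model

Let $Y$ be a compact Kähler manifold and $V=(E,D)$ a semisimple real flat bundle on it. Let $A(V)$ be the complex of real smooth $E$-valued forms. For $s\in\mathbb C^*$, let $s\diamond$ multiply forms of type $(p,q)$ by $s^p\bar s^q$. This operator is real and multiplicative. Put
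$$D'_s=\partial+(\bar s/s)\bar\theta,\qquad D''_s=\bar\partial+(s/\bar s)\theta,$$
and let $D_s=D'_s+D''_s$ and $D^c_s=i(D'_s-D''_s)$. Comparing types gives
$$D'_s(s\diamond a)=s^{-1}\,(s\diamond D'a),\qquad D''_s(s\diamond a)=\bar s^{-1}\,(s\diamond D''a).\tag{1}$$

Hence $D'_s$ and $D''_s$ square to zero and anticommute. So $V_s=(E,D_s)$ is flat and has the harmonic decomposition given by $\nabla$ and $(s/\bar s)\theta$. By (H1) it is semisimple, and $V\mapsto V_s$ is a tensor functor with
$$(V_r)_s=V_{rs},\qquad V_r=V\ \text{ for } r\in\mathbb R^*.$$

Let $Z(V)=\ker D\cap\ker D^c\subset A(V)$. Regard elements of $A(V)\otimes\Lambda$ as functions $\mathbb C^*\to A(V)$, and give this space the differential $(d\alpha)(s)=D_s\alpha(s)$. Define
$$\boxed{\,Q(V)=\big\{\,s\mapsto s\diamond z+D^c_s\beta(s)\ :\ z\in Z(V),\ \beta\in A(V)\otimes\Lambda\,\big\}.\,}$$
This is a real subspace of $A(V)\otimes\Lambda$, not a $\Lambda$-submodule. Write $\mathrm{ev}_r:Q(V)\to A(V_r)$ for evaluation at $r$.

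**Proposition 1.**

(i) *$Q(V)$ is a subcomplex, natural in $V$ and $Y$. We have $1\in Q(\mathbb R)$ and $Q(V)\cdot Q(W)\subset Q(V\otimes W)$.*

(ii) *Translation $(\tau_r\alpha)(s)=\alpha(sr)$ gives natural multiplicative isomorphisms $\tau_r:Q(V)\to Q(V_r)$, with*
$$\tau_r\tau_{r'}=\tau_{rr'},\qquad \mathrm{ev}_1\tau_r=\mathrm{ev}_r.$$
*There is a grading $Q=\bigoplus_{w\in\mathbb Z}Q_w$ such that $r\in\mathbb R^*$ acts on $Q_w$ by $r^w$.*

(iii) *$\mathrm{ev}_1:Q(V)\to A(V)$ is a quasi-isomorphism.*

(iv) *The map $s\diamond z+D^c_s\beta\mapsto[z]$ is a natural multiplicative quasi-isomorphism $Q(V)\to H^*(Y,V)$. It carries $\tau_r$ to $[z]\mapsto[r\diamond z]$.*

*Proof.* (i) By (1), both $D_s$ and $D^c_s$ kill $s\diamond z$. So for $\alpha=s\diamond z+D_s^c\beta$ we have $d\alpha=-D^c_sD_s\beta\in Q(V)$ and $D^c_s\alpha=0$. For products, note that
$$(s\diamond z)(s\diamond z')=s\diamond(zz'),\qquad (D^c_s\beta)\,\alpha'=D^c_s(\beta\alpha')\quad\text{for }\alpha'\in Q(W).$$
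Naturality follows from (H1).

(ii) By (1), $r\diamond z\in Z(V_r)$. The operators $D_s,D_s^c$ of $V_r$ are the operators $D_{sr},D^c_{sr}$ of $V$. So $\tau_r$ is a chain map into $Q(V_r)$, and the two identities are clear. Grade $\Lambda$ by total degree in $s,\bar s$. The operators $D_s,D_s^c$ have degree $0$, and $s\diamond z$ has degree $n$ when $z$ is an $n$-form. Hence $Q(V)$ is a graded subcomplex.

(iii) Put $N=DD^cA(V)$, and let $J$ be the space of families $s\diamond\nu(s)$ with $\nu\in N\otimes\Lambda$. Take $\alpha=s\diamond z+D^c_s\beta$. Since $s\diamond$ is an automorphism of $A(V)\otimes\Lambda$, we can write
$$\beta(s)=\sum_j f_j(s)\,(s\diamond\gamma_j),$$
with $\gamma_j\in A(V)$ and with $f_j\in\Lambda$ linearly independent over $\mathbb R$. By (1),
$$d\alpha=|s|^{-2}\sum_j f_j(s)\,(s\diamond DD^c\gamma_j).$$
As $|s|^2$ is a unit of $\Lambda$, the coboundaries of $Q(V)$ are exactly $J$.

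Suppose $d\alpha=0$. Then $D'D''\gamma_j=0$ for every $j$, so (H2) puts both $D'\gamma_j$ and $D''\gamma_j$ in $N_{\mathbb C}$. Therefore the real family
$$D^c_s\beta=i\sum_j f_j(s)\; s\diamond\big(s^{-1}D'\gamma_j-\bar s^{-1}D''\gamma_j\big)$$
lies in $J$. So every class is represented by some $s\diamond z$, and this lies in $J$ exactly when $z\in N$. Thus $H^*Q(V)=Z(V)/N$.

The map induced by $\mathrm{ev}_1$ is the obvious map $Z(V)/N\to H^*(Y,V)$. It is injective by (H2). If $Da=0$, then (H2) gives $D^ca=D^cDb$ for some $b\in A(V)$, and $a-Db\in Z(V)$. So it is also surjective.

(iv) If $s\diamond z+D^c_s\beta=0$, evaluation at $1$ and (H2) give $z\in N$. So the map is well defined. The formulas in (i) show that it is multiplicative and kills coboundaries. It is a quasi-isomorphism by the computation in (iii), and the last assertion is clear. ∎

## 4. The de Rham theorem with a parameter

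**Lemma 2.** *There is a tensor functor $V\mapsto V_B$ from semisimple local systems on $Y$ to local systems of $B$-modules, with stalks $V_y\otimes B$ and with specialisation $V_r$ at each $r\in\mathbb C^*$. There is also a commutative diagram, multiplicative and natural in $V$ and $Y$,*
$$\begin{array}{ccccc}
\mathrm{DK}(A(V)\otimes\Lambda,d)&\longrightarrow&M_B(V)&\xleftarrow{\ \sim\ }&C^\bullet(Y,V_B)\\
\downarrow&&\downarrow&&\downarrow\\
\mathrm{DK}\,A(V_r)&\xrightarrow{\ \sim\ }&M(V_r)&\xleftarrow{\ \sim\ }&C^\bullet(Y,V_r).
\end{array}$$
*The vertical maps are evaluation at $r$, the marked arrows are quasi-isomorphisms, and the bottom row depends only on the local system $V_r$.*

*Proof.* Let $\mathcal A_B^\bullet(V)$ be the sheaf on $Y$ of smooth families of $E_{\mathbb C}$-valued forms, parametrised holomorphically by $S(\mathbb C)$ and real over $S(\mathbb R)$. The Laurent polynomial $D_s$ is a flat connection for every parameter in $S(\mathbb C)$, and makes this sheaf a complex.

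On a coordinate ball centred at $y$, radial parallel transport extends a basis of $V_y$ to a $D_s$-flat frame. It solves a linear differential equation depending holomorphically on the parameter, so it consists of sections of $\mathcal A^0_B(V)$. In this frame $D_s$ is the exterior derivative. The radial integral in the Poincaré lemma preserves holomorphic dependence and reality. Hence $\mathcal A_B^\bullet(V)$ resolves a local system $V_B$, and evaluation at $y$ identifies its stalk with $V_y\otimes B$. This construction respects tensor products, pullback and specialisation.

Let $\mathcal S^\bullet$ be the sheafification of the cosimplicial algebra of $B$-valued singular cochains. Using the levelwise tensor product, put
$$M_B(V)=\Gamma\big(Y,\ \mathrm{DK}\,\mathcal A_B^\bullet(V)\otimes_B\mathcal S^\bullet\big).$$
The singular cochain complex of a ball is $B$-linearly homotopy equivalent to $B$. So
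$$V_B\otimes_B\mathcal S^\bullet\longrightarrow\mathrm{DK}\,\mathcal A_B^\bullet(V)\otimes_B\mathcal S^\bullet$$
is a map of resolutions of $V_B$. Their terms are fine, being modules over the sheaf $\mathcal S^0$ of all $B$-valued functions. The map is therefore a quasi-isomorphism on global sections.

Composing with the usual quasi-isomorphism $C^\bullet(Y,V_B)\to\Gamma(Y,V_B\otimes_B\mathcal S^\bullet)$ [Br, III.1] gives the top right arrow. The top left arrow is $\alpha\mapsto\alpha\otimes1$. The bottom row is the same construction without parameters. Its left arrow is a quasi-isomorphism because the sheaves of smooth forms are also fine. ∎

## 5. Proof of (a) and (b) for simplicial Kähler manifolds

Let $X_\bullet=Y_\bullet$ be a simplicial compact Kähler manifold. A local system $V$ on $K$ is a compatible family of local systems on the $Y_n$, each a pullback of the one on $Y_0$. If $V$ is semisimple on $Y_0$, then §§3–4 apply at every level.

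**The action on $R$.** The local systems on $K$ that are semisimple on $Y_0$ form a category closed under subquotients. The functors $V\mapsto V_s$ are automorphisms of this category, so they preserve its semisimple objects, which form $\mathcal C$. From here on we use only that $\mathcal C$ is stable under these functors, so the argument also covers stable subcategories.

The functors $V\mapsto V_s$ do not change fibres. They therefore define an action of $\mathbb C^*$ on $R$, trivial on $\mathbb R^*$. This is condition 2. Likewise, $V\mapsto V_B$ defines a homomorphism $\sigma$ from the fundamental groupoid of $K$ to $R(B)$, with $V_\sigma=V_B$.

**The action on $\mathcal G$.** Apply $\mathrm{DK}\,Q$, $M$ and $M_B$ on each $Y_n$, and take diagonals of the resulting bicosimplicial objects. This gives algebras $\mathbf Q$, $\mathbf M$ and $\mathbf M_B$. The same procedure applied to singular cochains gives $C$ and $C_B(V)=C^\bullet(K,V_B)$. By the Eilenberg–Zilber theorem, diagonals preserve levelwise quasi-isomorphisms.

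Proposition 1(iii) and the bottom row of Lemma 2 give an isomorphism in the homotopy category,
$$\varepsilon:\ \mathbf Q\xrightarrow{\ \sim\ }\mathbf M\xleftarrow{\ \sim\ }C.$$
The isomorphisms $\varepsilon\tau_s\varepsilon^{-1}:C(-)\to C((-)_s)$ obey the group law because the $\tau_s$ do. By (M), they correspond to a homomorphism $\Theta:\mathbb C^*\to\operatorname{Out}(\mathcal G)$ covering the action on $R$. It is characterised by
$$\Theta_s\circ\iota=(\varepsilon\tau_s\varepsilon^{-1})_*\,\iota.\tag{2}$$

**Weights.** The grading in Proposition 1(ii) makes $\mathbf Q$ a connected algebra for the reductive groupoid $R\times\mathbb G_m$. By (M) for this groupoid, $\mathbf Q$ corresponds to some $\mathfrak v$ with an algebraic action of $R\times\mathbb G_m$. Forgetting the grading gives $R\ltimes\exp\mathfrak v\simeq\mathcal G$. Under this equivalence, $\Theta|_{\mathbb R^*}$ is induced by the algebraic $\mathbb G_m$-action on $\mathfrak v$. This is condition 3.

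**The holomorphic family.** The top row of Lemma 2 gives maps $\mathbf Q\to\mathbf M_B\xleftarrow{\sim}C_B$. Form their homotopy fibre product
$$P=\mathbf Q\times_{\mathbf M_B}\big(\mathbf M_B\otimes C^\bullet(\Delta^1,\mathbb R)\big)\times_{\mathbf M_B}C_B,$$
using the two vertices of the simplicial interval $\Delta^1$. Let $q:P\to\mathbf Q$ and $\phi:P\to C_B$ be the projections. Since $C_B\to\mathbf M_B$ is a quasi-isomorphism, so is $q$. The two composites $P\to\mathbf M_B$ agree in the homotopy category.

Let $\phi_s:P(V)\to C(V_s)$ be $\phi$ followed by evaluation at $s$. The diagram of Lemma 2 and the identity $\mathrm{ev}_s=\mathrm{ev}_1\tau_s$ give
$$\phi_s=\varepsilon\,\tau_s\,q\tag{3}$$
in the homotopy category. In particular $\phi_1$ is a quasi-isomorphism of connected algebras. By (M), there is a unique $\omega\in\pi(P,\mathfrak u)$ with $\phi_{1*}\omega=\iota$. Define
$$h=\phi_*\omega\in\pi(C_B,\mathfrak u).$$
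This is a $B$-valued outer homomorphism lifting $\sigma$. By (3) and (2),
$$h(s)=(\phi_s\phi_1^{-1})_*\iota=(\varepsilon\tau_s\varepsilon^{-1})_*\iota=\Theta_s\circ\iota.$$
This is condition 1, and (a) is proved.

**Functoriality.** A morphism $f$ as in (b) induces $\mathcal G\to\mathcal G'$. After a unipotent conjugation, which does not change outer classes, this map respects the Levi decompositions. It is then given by a map $f_*:\mathfrak u\to f^*\mathfrak u'$ with $f_*\iota=f^*\iota'$.

Pullback gives maps $P'(V)\to P(f^*V)$ commuting strictly with $\phi$. So the elements $f_*\omega$ and $f^*\omega'$ of $\pi(P,f^*\mathfrak u')$ have the same image under the bijection $\phi_{1*}$, and are equal. Applying $\phi$ gives $f_*h=f^*h'$, which is (b). Taking $f=\mathrm{id}$ shows that $h$ is independent of the Levi decomposition. ∎

## 6. Proper varieties, and the proof of (c)

Let $X_\bullet$ be a simplicial proper variety. Call $Y_\bullet\to X_\bullet$ a *resolution* if:

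- each $Y_n$ is smooth and projective;
- $Y_0\to X_0$ is surjective;
- the map is a weak equivalence on realisations, and remains so after base change to any simplicial proper variety.

The diagonal of $Y_{\bullet\bullet}$ in (D) is a resolution, since hypercoverings are stable under base change. By resolving fibre products, we see that any two resolutions are dominated by a third, and that any morphism lifts to suitable resolutions.

Fix a resolution. It identifies local systems on $X_\bullet$ and $Y_\bullet$, and induces quasi-isomorphisms on their cochains. Two points need checking.

**The categories $\mathcal C$ agree.** A surjection $T\to T'$ of connected normal proper varieties has image of finite index in $\pi_1(T')$. Indeed, lift it to the connected covering space of $T'$ defined by that image. The covering space is irreducible, and the image of $T$ is a compact analytic subset of full dimension. So the covering space is compact.

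In characteristic zero, a representation is semisimple if and only if its restriction to a subgroup of finite index is. With (H1), it follows that pullback along a surjection of smooth projective varieties both preserves and detects semisimplicity.

Let $T$ be a projective desingularisation of the normalisation of $X_0$. By the finite-index statement, semisimplicity on the normalisation is equivalent to semisimplicity on $T$. Choose a smooth projective variety surjecting onto $T\times_{X_0}Y_0$. It surjects onto both factors, so semisimplicity on $T$ is equivalent to semisimplicity on $Y_0$.

**The stalk identifications descend.** Each lift $y\in Y_0$ of $x\in X_0$ identifies $(V_B)_x$ with $V_x\otimes B$. The fibre of $Y_\bullet$ over $x$ is weakly contractible. Take a resolution of this fibre; it is connected, and every such $y$ lifts to it. There $V$ is constant, so $\theta=0$ and $V_B$ is the constant system $V_x\otimes B$. Hence the identification does not depend on $y$.

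It follows that $\sigma$ and the action on $R$ are defined with object set $X_0$. Now §5 applies unchanged, with $\mathbf Q,\mathbf M,\mathbf M_B$ formed on $Y_\bullet$ and $C,C_B$ formed on $K$. Its functoriality argument, applied to a map of resolutions over the identity of $X_\bullet$, shows that $h$ is independent of the resolution. Applied to a lift of $f$, it proves (b). This completes (a) and (b). ∎

**Proof of (c).** Proposition 1(iv) gives a $\mathbb C^*$-equivariant quasi-isomorphism
$$\mathbf Q(V)\longrightarrow\mathbf H(V):=\operatorname{diag}\mathrm{DK}\,H^*(Y_\bullet,V).$$
For a compact Kähler manifold, take $Y_\bullet=X$. Then (c) follows from (M).

Let $X$ be a smooth proper variety, with resolution $p:Y_\bullet\to X$. The comparison with $\mathbf H$ holds levelwise, so the descent spectral sequence
$$E_1^{ab}=H^b(Y_a,V)\ \Rightarrow\ H^{a+b}(X,V)$$
degenerates at $E_2$. Its edge map $H^*(X,V)\to H^*(Y_0,V)$ is injective. To see this, choose a component of $Y_0$ dominating $X$, of relative dimension $e$ and with Kähler class $\kappa$. On that component, $p_*(p^*\xi\cup\kappa^e)=c\,\xi$ for a constant $c>0$.

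Thus $E_2^{ab}=0$ for $a>0$, and $H^*(X,V)$ is the equaliser of $H^*(Y_0,V)\rightrightarrows H^*(Y_1,V)$. It inherits the action $[z]\mapsto[r\diamond z]$, which has weight $n$ on $H^n$. The map $\mathrm{DK}\,H^*(X,-)\to\mathbf H$ is then an equivariant quasi-isomorphism, and (M) gives (c). ∎

## 7. Proof of (d)

Put $\Pi=\pi_n(K,x)\otimes\mathbb R$. Let $U\subset\mathrm{GL}(\Pi)$ be the image of the unipotent radical of $\pi_0\mathcal G(x,x)$, and let $L$ be the normaliser of $U$.

A representative of $\Theta_s$ acts on $\Pi$ by an element of $L(\mathbb R)$. A homotopy over $R$ moves the base point along a loop in the unipotent radical, so it changes this element only by $U(\mathbb R)$. We obtain a homomorphism
$$\chi:\mathbb C^*\to(L/U)(\mathbb R).$$
A representative of $h$ induces a map
$$\pi_n(K,x)\to\pi_{n-1}\big(\mathcal G(x,x)(B)\big)=\Pi\otimes B.$$
Its value at $s$ lifts $\chi(s)$, so $\chi$ is continuous. On $\mathbb R^*$, the map $\chi$ is algebraic, since it comes from the action on $\mathfrak v$ in §5.

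Take a faithful representation of $L/U$ and complexify it. Decompose it under the algebraic action of $\mathbb R^*$ and the commuting continuous action of the unit circle. It is a sum of characters $re^{i\varphi}\mapsto r^we^{ik\varphi}$ with $w,k\in\mathbb Z$. Since $-1$ lies in both subgroups, $w\equiv k\pmod 2$. These characters therefore have the form $s^p\bar s^q$, and $\chi$ is an algebraic homomorphism $S\to L/U$.

The pullback of $L\to L/U$ along $\chi$ is an extension of the torus $S$ by the unipotent group $U$. By the Levi–Mostow theorem [Mo], it splits, uniquely up to conjugation by $U(\mathbb R)$. A splitting gives the required algebraic action of $S$ on $\Pi$, that is, a bigrading $\Pi_{\mathbb C}=\bigoplus\Pi^{pq}$ with $\overline{\Pi^{pq}}=\Pi^{qp}$. ∎
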